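# Khinchin's approach without exceptional initial conditions: macroscopic irreversibility in the Toda chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khinchin's ergodic theorem explains equilibrium behaviour by the large number of degrees of freedom, with no appeal to chaos. It leaves aside a small set of initial conditions, which could contain every state prepared far from equilibrium.

We prove that for the hydrodynamic observables of the periodic Toda chain, an interacting system without chaos, no initial condition has to be left aside. From every microstate of bounded specific energy $\varepsilon$, a chain of $N\gg1$ particles is macroscopically homogeneous at most times in $[0,T]$ as soon as $T\gg N$. This time-scale is optimal. Outside a set of initial conditions of measure exactly zero, the long-run fraction of time spent in inhomogeneous states is exponentially small in $N$. We also show that $\varepsilon\sim N^{-4}$ is the sharp threshold above which the lowest Fourier modes give up their energy.

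## Introduction

Why does statistical mechanics (SM) work? The review by Baldovin, Gradenigo, Vulpiani and Zanghì [1] argues that the answer lies in the many degrees of freedom and in the choice of macroscopic observables, and that chaos plays a minor role. The mathematical basis of this view is the theorem of Khinchin [2], extended to short-range interactions by Mazur and van der Linden [3]. For a sum function $f$, it compares the time average with the microcanonical one:

$$
\mathrm{Prob}\left(\frac{|\overline f-\langle f\rangle|}{|\langle f\rangle|}\ge K_1N^{-1/4}\right)\le K_2N^{-1/4}. \tag{1}
$$

Three questions, all discussed in [1], are beyond the reach of this inequality.

1. Non-equilibrium macrostates have exponentially small measure, so (1) allows none of their points to relax. What actually happens to them?
2. Relaxation is expected for *most* initial states in classical mechanics, and for *all* of them in quantum mechanics. Can a classical system have the stronger property?
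3. The average in (1) runs over an infinite time. How long does one have to wait?

Most rigorous answers concern free systems. They include the classical ideal gas with random initial data [4] and typical observables of harmonic systems [5]. Tasaki [6] proved that the density of free fermions becomes uniform from every initial state, and Hara and Koike [7] obtained the optimal time-scale. Shiraishi [8] proved subsystem thermalization in a spin chain whose interaction vanishes as the size grows.

For the Toda chain, Khinchin's point of view has been tested numerically [9–11]. The closest theorem is due to Aggarwal and Nicoletti [12], who derive generalized hydrodynamics on the infinite line for independent random initial data at low density. On the ring, Bambusi and Maspero [13] proved that energy given to the first mode stays forever in a few low modes if $\varepsilon N^4$ is small.

Here we answer the three questions for the Toda ring at any fixed density and specific energy. The main theorem requires no randomness, regularity or non-resonance of the initial state. To our knowledge it is the first such result for an interacting classical particle system.

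Section 1 states the results and Section 2 collects the known facts that we use. Section 3 proves relaxation from every initial condition. Section 4 gives the exponential bound, and Section 5 treats the Fermi–Pasta–Ulam–Tsingou (FPUT) threshold. Section 6 discusses optimality and limitations, and Section 7 concludes.

## 1. The Toda chain and its macrostates

### 1.1 The microscopic dynamics

The Hamiltonian is

$$
H=\sum_{n=1}^N\Big[\frac{p_n^2}{2}+V(r_n)\Big],\qquad V(r)=e^{-r}+r-1,\qquad r_n=q_{n+1}-q_n .
$$

The microstate $X=(q,p)$ is $N$-periodic, with $\sum q_n=\sum p_n=0$. Other values of the total length and momentum reduce to these by a change of units and of frame. We put $\varepsilon=H/N$.

The Lax operator acts on $\ell^2(\mathbb Z)$ by

$$
(J\psi)_n=a_{n-1}\psi_{n-1}+p_n\psi_n+a_n\psi_{n+1},\qquad a_n=e^{-r_n/2}.
$$

Its density of states $\nu$, defined by $\int f\,d\nu=N^{-1}\sum_{n=1}^N f(J)_{nn}$, is conserved. We write $k(\lambda)=\nu((-\infty,\lambda])$. The first moments are

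$$
\int\lambda\,d\nu=0,\qquad M:=\int\lambda^2d\nu=2+2\varepsilon .
$$

### 1.2 The macroscopic observables

A *cell* $\Lambda$ is a set of at most $N$ consecutive sites. Let $J_\Lambda$ be the restriction of $J$ to $\Lambda$, and let $n_\Lambda(\lambda)$ count its eigenvalues not exceeding $\lambda$. These are occupation numbers in Boltzmann's sense, with the quasi-particle parameter $\lambda$ in place of the velocity. We measure the distance from the homogeneous macrostate by

$$
D(X)=\max\Big\{\max_{m,n}|q_n-q_m|,\ \max_\Lambda\sup_\lambda\big|n_\Lambda(\lambda)-|\Lambda|k(\lambda)\big|\Big\}.
$$

The first entry is the largest excess length of a portion of the chain. The second controls the momentum and the energy of a cell,

$$
P_\Lambda=\mathrm{Tr}J_\Lambda,\qquad E_\Lambda=\tfrac12\mathrm{Tr}J_\Lambda^2+\sum_{n,n+1\in\Lambda}(r_n-1).
$$

Indeed, Jensen's inequality gives

$$
\mathrm{Tr}\,F(J_\Lambda)\le N\int F\,d\nu\qquad\text{for convex }F\ge0. \tag{2}
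$$

Hence $|n_\Lambda-|\Lambda|k|\le\min\{D,\,NM/\lambda^2,\,NM_4/\lambda^4\}$, where $M_4=\int\lambda^4d\nu$. Integrating against $d\lambda$ and $|\lambda|\,d\lambda$, we find

$$
|P_\Lambda|\le4\sqrt{MND},\qquad \big|E_\Lambda-\varepsilon|\Lambda|\big|\le 2\sqrt{M_4ND}+D+1. \tag{3}
$$

If $\|J\|$ is bounded, both deviations are $O(D+1)$.

Thus $D\ll N$, with $M_4$ bounded, means that the length, momentum and energy of every macroscopic cell have their microcanonical values. This is macroscopic equilibrium for the hydrodynamic variables, in the sense of [1].

### 1.3 The results

**Theorem 1.** *For all $\varepsilon_0,\delta>0$ there are $N_*$ and $\tau_*$ with the following property. If $N\ge N_*$ and $T\ge\tau_*N$, then every initial condition with $\varepsilon\le\varepsilon_0$ satisfies*

$$
\frac1T\big|\{t\in[0,T]:D(X(t))>\delta N\}\big|\le\delta .
$$

**Theorem 2.** *Fix $N\ge2$ and $\varepsilon>0$. For almost every initial condition on the energy surface, and all $s>0$,*

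$$
\limsup_{T\to\infty}\frac1T\big|\{t\in[0,T]:D(X(t))>s+2\}\big|\le2N^2\exp\Big(-\frac{s^2}{6(1+\varepsilon)N}\Big).
$$

For the observables measured by $D$, Theorem 2 replaces the exceptional probability in (1) by zero and the tolerance by $O(\sqrt{\log N/N})$. It also controls instantaneous values at most times.

Finally, let $\hat q_l,\hat p_l$ be the unitary Fourier transforms. The mode energies are $E_l=\frac12(|\hat p_l|^2+\omega_l^2|\hat q_l|^2)$, with $\omega_l=2\sin(\pi l/N)$.

**Theorem 3.** *There is an absolute constant $C$ such that, if $\varepsilon N^4\ge1$, almost every initial condition on the energy surface with $|p_n|,|r_n|\le1$ for all $n$ satisfies*

$$
\sum_{1\le l\le N/2}\frac{\overline{E_l}}{l^2}\le C\varepsilon^{3/4}.
$$

*In particular, the first $L$ modes hold on time average at most a fraction $CL^2(\varepsilon N^4)^{-1/4}$ of the energy.*

## 2. The invariant tori: some known facts

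From now on $C$ denotes constants depending only on $\varepsilon_0$ and on fixed test functions. Facts (a)–(c) are classical [14–16].

**(a) Bands and slits.** The spectrum $S$ of $J$ consists of $N$ bands $S_1,\dots,S_N$, ordered from left to right, each of $\nu$-mass $1/N$. All $N-1$ gaps are open outside a set of codimension two. We assume that they are open unless stated otherwise.

Put $\kappa(z)=\int\log(z-s)\,d\nu(s)$ and $\gamma=\mathrm{Re}\,\kappa$. Since $\prod a_n=1$, the function $\gamma\ge0$ is the Green function of $\mathbb C\setminus S$ with pole at infinity. The map $x+iy=1+i\kappa(z)/\pi$ sends the upper half-plane conformally onto the half-strip $(0,1)\times(0,\infty)$ minus slits $\{j/N\}\times[0,h_j]$. Gap $j$ goes to slit $j$, and the two unbounded components of $\mathbb R\setminus S$ go to the sides.

**(b) Dirichlet data.** The restriction of $J$ to $\{n+1,\dots,n+N-1\}$ has one eigenvalue $\mu_j(n)$ in the closure of each gap. Let $\psi^\pm(z)$ be the Floquet solutions decaying at $\pm\infty$; on $S$ they are complex conjugates. If $\mu_j(n)$ is not a band edge, exactly one of $\psi_n^\pm$ vanishes there. The zero is simple, and the sign $\sigma_j(n)=\pm1$ tells which solution has it. There are no other zeros.

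Let $\Pi$ be the monic polynomial whose roots are the band edges. The pairs $(\mu_j(n),\sigma_j(n))$ are points of the Riemann surface of $\sqrt\Pi$. For fixed $n$ they parametrize the invariant torus, and the Abel map turns them into angles. The time evolution and the shift $n\to n+1$ are translations of these angles.

**(c) The solution.** Let $\rho_z$ be the harmonic measure on $S$ seen from $z$. Define $w$, the constant $c_0$ and the density $v$ by

$$
w(z)=\mathrm{Re}\,z-\int s\,d\rho_z(s)=\mathrm{Re}\,z+c_0+\int\log|z-s|\,v(s)\,d\nu(s). \tag{4}
$$

Then $w=0$ on $S$ and $\int v\,d\nu=0$. The form $2\partial_zw\,dz$ is the normalized differential of the second kind. Put $v_j=N\int_{S_j}v\,d\nu$.

Take $a$-cycles over the gaps and $b$-cycles around $S_1\cup\dots\cup S_j$. The period matrix is $iA$, with $A$ real and positive definite. With $\theta(\alpha)=\sum_{l\in\mathbb Z^{N-1}}e^{-\pi l\cdot Al+2\pi i\,l\cdot\alpha}$, every solution on the torus has the form

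$$
e^{-r_n(t)}=\frac{\theta(\alpha^{n+1}(t))\,\theta(\alpha^{n-1}(t))}{\theta(\alpha^n(t))^2},\qquad
\alpha^n_j(t)=\alpha_j+\frac1N\sum_{i\le j}\Big(n-\frac{tv_i}2\Big), \tag{5}
$$

for some $\alpha\in\mathbb R^{N-1}$.

**(d) Convexity** [17]. There are global action variables. Where all gaps are open, the Hessian of $H$ with respect to the actions is positive definite.

We also need three elementary bounds:

$$
\gamma(\lambda)\le\tfrac12\log(\lambda^2+M),\qquad \nu(|s|\ge L)\le \frac M{L^2},\qquad \nu([\lambda-\eta,\lambda+\eta])\le\frac{|\lambda|+\sqrt M}{\log(1/\eta)}, \tag{6}
$$

where $0<\eta<1$. The first two are the inequalities of Jensen and Chebyshev. The third follows from $\gamma(\lambda)\ge0$, as observed by Craig and Simon [18]. The first two together give

$$
h_j\le\bar h(j/N),\qquad \bar h(x):=C-\log\big(x(1-x)\big).
$$

## 3. Relaxation from every initial condition: a matter of velocities

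The mechanism is dephasing. We shall show that $\log\theta$ is close to a sum of periodic terms, one for each small group of bands, and that these terms travel at different speeds.

### 3.1 Can many quasi-particles have the same velocity?

Extend $v$ to $\mathbb R\setminus S$ by $v=w/\gamma$, so that $w=v\gamma$ on the whole line. Equation (4) then becomes the equation for the effective velocity of a soliton gas [19]. Its monotonicity was discussed under additional assumptions in [20]. We need a statement uniform over all tori.

**Lemma 1.** *The function $v$ is nondecreasing. As a function of $x=k(\lambda)\in(0,1)$, it satisfies $|v|\le C/(x(1-x))$. Every pointwise limit of such functions, along tori with $\varepsilon\le\varepsilon_0$, is strictly increasing.*

*Proof. Monotonicity.* Fix $c\in\mathbb R$ and let $U_\pm=\{z:\pm(w-c\gamma)>0\}$. By the maximum principle, every component of $U_\pm$ is unbounded. The gradient of $w-c\gamma$ tends to $(1,0)$ at infinity, so each of $U_\pm$ is connected. Both sets are symmetric about the real axis.

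Suppose that $v(\lambda_1)>c>v(\lambda_2)$ at two points $\lambda_1<\lambda_2$ other than band edges. On a band, the upward derivative of $w-c\gamma$ is $\pi(v-c)\,d\nu/d\lambda$. Thus, in bands and gaps alike, the points just above $\lambda_1$ lie in $U_+$ and those just above $\lambda_2$ lie in $U_-$. In the closed upper half-plane we can then join $\lambda_1$ to $+\infty$ within $U_+$, and $\lambda_2$ to $-\infty$ within $U_-$. The two paths must cross, which is impossible.

*Boundedness.* Put $\varpi(\lambda)=\int_{s>\lambda}v\,d\nu$. As a function of $x$ it is concave and vanishes at $0$ and $1$, so it is nonnegative. Let

$$
P=\int s\,v\,d\nu=\int\varpi\,d\lambda,\qquad \Omega(z)=z+c_0+\int\log(z-s)\,v\,d\nu .
$$

At infinity, $z\kappa'\Omega=z+c_0+(M-P)/z+O(z^{-2})$. On the bands $\kappa'$ and $\Omega$ are both imaginary. In a gap $\kappa'=\gamma'$ is real and $\mathrm{Im}\,\Omega=\pi\varpi$ is constant. Cauchy's theorem and an integration by parts give

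$$
M-P=-\int_{\rm gaps}\lambda\gamma'\varpi\,d\lambda=\int_{\rm gaps}\gamma\varpi\,d\lambda\ge0 .
$$

By (6), the interval where $1/4\le k(\lambda)\le3/4$ has length at least $1/C$. On it $\varpi\ge\frac14\max\varpi$. Since $P\le M$, we get $\max\varpi\le C$, and concavity gives the bound on $v$.

*Strictness.* Suppose that a limit is constant on an interval. By (6), along a subsequence there is a fixed interval $I\subset\mathbb R$, with midpoint $\lambda_0$, on which $v-c\to0$ uniformly. Here $c=v(\lambda_0)$ stays bounded. Then $w-c\gamma=(v-c)\gamma\to0$ on $I$. It follows from (4) that

$$
U(\lambda)=\int_{I^c}\log|\lambda-s|\,(v-c)\,d\nu
$$

satisfies $U'\to-1$ and $U'''\to0$ as distributions on $I$.

Let $d\beta=|v-c|\,d\nu$ on $I^c$. By monotonicity of $v$,

$$
U'(\lambda)=-\int\frac{d\beta}{|s-\lambda|},\qquad U'''(\lambda)=-2\int\frac{d\beta}{|s-\lambda|^3}.
$$

Test against a nonnegative bump in the middle third of $I$. We find that $\int|s-\lambda_0|^{-3}d\beta\to0$, while $\int|s-\lambda_0|^{-1}d\beta$ stays away from zero. On the other hand,

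$$
\int|s-\lambda_0|\,d\beta\le\int(s-\lambda_0)(v-c)\,d\nu=P+\lambda_0c
$$

is bounded. This contradicts the Cauchy–Schwarz inequality. ∎

### 3.2 From the theta function to a minimum problem

Replacing a sum of exponentials by its largest term is the method of Lax and Levermore [21]. It was carried over to theta functions by Venakides [22] and to the Toda continuum limit by Deift and McLaughlin [23]. We need a version with no assumption on the bands.

For $b\in\mathbb R^{N-1}$, let $\mathcal E(b)$ be the minimum of $\iint|\nabla u|^2$ over functions on the half-strip that vanish on the sides and equal $b_j$ on slit $j$. In the variable $z$, the minimizer is, up to sign, the imaginary part of the holomorphic Abelian integral with $a$-periods $2A^{-1}b$. Indeed, this function has the required values on the gaps and zero normal derivative on the bands. Green's formula gives $\mathcal E(b)=b\cdot A^{-1}b$.

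Define

$$
d(\alpha)=N^{-2}\min_{b\in\alpha+\mathbb Z^{N-1}}\mathcal E(b),\qquad m(\alpha)=\frac1N\sum_{j=1}^N\mathrm{dist}(\alpha_j-\alpha_{j-1},\mathbb Z),
$$

with $\alpha_0=\alpha_N=0$. Thus $d(\alpha)$ is the least Dirichlet integral of a function $u$ that vanishes on the sides and is constant on each slit, with $Nu\equiv\alpha_j\pmod1$ on slit $j$. We call such a function *admissible* for $\alpha$.

**Lemma 2.** *One has $0\le d\le C$ and*

$$
|d(\alpha)-d(\alpha')|\le C\big(m(\alpha-\alpha')^{1/4}+N^{-1/2}\big), \tag{7}
$$

$$
\Big|N^{-2}\log\frac{\theta(\alpha)}{\theta(0)}+\pi d(\alpha)\Big|\le C\,\frac{\log N}N . \tag{8}
$$

*Proof.* For $c\in[0,1)$, let $f$ interpolate linearly the values $(\alpha_j-\lfloor\alpha_j+c\rfloor)/N$ at the points $j/N$. Then $|f'|\le1$ and $|f|\le\min\{1/N,x,1-x\}$. The average over $c$ of $\int|f'|$ is at most $2m(\alpha)$, so some $c$ attains this bound.

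The function $f(x)\min\{1,(\bar h(x)+1-y)_+\}$ is admissible. Since $\bar h\in L^2$,

$$
d(\alpha)\le2\int f'^2(\bar h+1)\,dx+2\int f^2(1+\bar h'^2)\,dx\le C\big(m(\alpha)^{1/2}+N^{-1}\big).
$$

The function $\sqrt d$ is even and subadditive, and (7) follows.

For (8) we use a standard argument on Gaussian lattice sums [24]. Poisson summation gives

$$
\Theta_s(\alpha):=\sum_{b\in\alpha+\mathbb Z^{N-1}}e^{-\pi s\mathcal E(b)}=s^{-\frac{N-1}2}\sqrt{\det A}\,\sum_l e^{-\pi l\cdot Al/s+2\pi i\,l\cdot\alpha}.
$$

Hence $\Theta_1$ is proportional to $\theta$, and $\Theta_s(\alpha)\le s^{-N/2}\Theta_1(0)$ for $s\le1$. If $b_*$ is a minimizer, then

$$
e^{-\pi\mathcal E(b_*)}\Theta_1(0)\le\Theta_1(\alpha)\le e^{-\pi(1-s)\mathcal E(b_*)}\Theta_s(\alpha),
$$

where the lower bound comes from pairing the terms $b_*\pm l$. Take $s=1/N$. ∎

### 3.3 Dephasing of the stretch

For a smooth function $\varphi$ of period one, put $r[\varphi]=N^{-1}\sum_{n=1}^N\varphi(n/N)r_n$. Since $V(r)\ge r^2/2$ for $r\le0$, the negative parts of the $r_n$ satisfy

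$$
\sum_{n\in Q}(r_n)_-\le\sqrt{2\varepsilon N|Q|} \tag{9}
$$

for every set $Q$ of bonds. As $\sum r_n=0$, this gives $|r[\varphi]|\le C$.

**Proposition 3.** *As $N\to\infty$ and $T/N\to\infty$, the average $T^{-1}\int_0^T|r[\varphi]|\,dt$ tends to zero uniformly over all initial conditions with $\varepsilon\le\varepsilon_0$, closed gaps included.*

*Proof.* Suppose that the averages stay above a positive constant along some sequence. They depend continuously on the initial condition, so after increasing $\varepsilon_0$ we may assume that all gaps are open. By Lemma 1 and Helly's theorem, we may also assume that $v$ converges to a strictly increasing function $v_\infty(x)$.

Use (5) and (8), and sum by parts twice. For any constant $\bar d$,

$$
|r[\varphi](t)|\le\frac CN\sum_{n=1}^N|d(\alpha^n(t))-\bar d|+C\,\frac{\log N}N . \tag{10}
$$

We shall choose $\tau_0$ so that, along a subsequence, the average of the right-hand side over $[0,\tau_0N]$ is as small as we wish, uniformly in $\alpha$. Cutting $[0,T]$ into intervals of length $\tau_0N$ then gives a contradiction.

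*Step 1: sectors and blocks.* Fix a small $\xi>0$ such that $1/\xi$ is a power of two. For a power of two $K\ge1/\xi$, divide $[\xi,1-\xi)$ into half-open intervals of length $1/K$. Let $h^K(x)$ be the height of the tallest slit in the interval containing $x$.

The function $h^K$ is at most $\bar h(\xi)$ and is nonincreasing in $K$. Along a subsequence, $\int h^K$ converges as $N\to\infty$ for every $K$. We can therefore fix $K_0$ such that

$$
\lim_{N\to\infty}\int(h^{K_0}-h^K)\,dx\le\xi\qquad\text{for all }K\ge K_0 .
$$

Call the intervals of length $1/K_0$ *sectors*. Fix a piecewise linear continuous $\chi_1:[0,1]\to[0,1]$ that vanishes outside the sectors and near their endpoints, and equals $1$ off a set of measure $3\xi$. Put

$$
\chi(x,y)=\chi_1(x)\min\big\{1,(h^{K_0}(x)+\xi-y)_+/\xi\big\}.
$$

This function is constant on each slit, and $|\nabla\chi|\le C_\xi$. Constants $C_\xi$ may depend on $\xi$ and $K_0$, but not on $\tau_0,K,N,\alpha$. Below, $o(1)$ refers to $N\to\infty$ followed by $K\to\infty$, uniformly in $\alpha$.

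Mark a tallest slit in each interval of length $1/K$. A *block* $B$ is the interval between two consecutive marked slits of the same sector. Let $H_B$ be the smaller of their heights. For large $K$ the blocks cover the support of $\chi_1$. Since $|B|\le2/K$,

$$
\sum_B|B|\,(h^{K_0}-H_B)\le4\int(h^{K_0}-h^K)\,dx\le4\xi+o(1). \tag{11}
$$

*Step 2: the problem in one block.* For $c\in\mathbb R$, minimize the Dirichlet integral on $B\times[0,H_B]$ over functions that are constant on each slit, with consecutive constants differing by $(\alpha_j-\alpha_{j-1}+c)/N$ modulo $1/N$. Write the minimum as $|B|H_Bf_B(c)$. The function $f_B$ has period one. A piecewise linear function of $x$ shows that $0\le f_B\le1/4$.

A minimizer is constant on both vertical sides of the rectangle. Write its right value minus its left value as $|B|s_B(c)$. Adding $c'x$ to it gives a competitor for $c+c'$, so

$$
f_B(c+c')\le f_B(c)+2s_B(c)\,c'+c'^2 .
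$$

The choices $c'=\pm1$ give $|s_B|\le1/2$. Hence $f_B$ is Lipschitz and $f_B'=2s_B$ almost everywhere. In particular, *$s_B$ has zero mean over a period*.

*Step 3: gluing the blocks.* Write $n=\lfloor N\vartheta\rfloor$ and $t=N\tau$, with $\vartheta\in[0,1]$ and $\tau\in[0,\tau_0]$. Let $v_B$ be one of the $v_j$ belonging to $B$, and set

$$
c_B=\vartheta-\tau v_B/2,\qquad F=\sum_B|B|H_Bf_B(c_B).
$$

Choose $\tilde\alpha$ with increments $\alpha_j-\alpha_{j-1}+c_B$ in each block. By Lemma 1, the oscillations of $v$ over the blocks add up to at most $C_\xi$. Therefore

$$
m(\alpha^n(t)-\tilde\alpha)\le3\xi+o(1).
$$

Restricting a minimizer for $\tilde\alpha$ to the rectangles gives $F\le d(\tilde\alpha)\le C$.

For the opposite bound, stretch each block minimizer vertically to the height $h^{K_0}+\xi$. It is now constant along the full length of every slit of the block. Its Dirichlet integral is at most $|B|(h^{K_0}+\xi)f_B(c_B)$.

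Within each sector, add constants so that these functions match along the marked slits, starting from the value zero. Call the result $u$. Its value on the left side of $B$ is

$$
u_B=\sum_{B'}|B'|\,s_{B'}(c_{B'}),
$$

where $B'$ runs over the preceding blocks of the sector. By (11) and the one-dimensional Poincaré inequality,

$$
\|\nabla u\|_2^2\le F+C\xi+o(1),\qquad \|u\|_2^2\le C_\xi\Big(K^{-2}+\sum_B|B|u_B^2\Big)\le C_\xi .
$$

The product $\chi u$, extended by zero, is constant on every slit. It is thus admissible for some $\alpha'$. Where $\chi_1=1$, the increments of $\alpha'$ agree modulo one with those of $\tilde\alpha$, so $m(\alpha'-\tilde\alpha)\le3\xi+o(1)$. Moreover $d(\alpha')\le(\|\nabla u\|_2+C_\xi\|u\|_2)^2$. Together with (7) and the lower bound, this yields

$$
|d(\alpha^n(t))-F|\le C\xi^{1/4}+C_\xi\Big(\sum_B|B|u_B^2\Big)^{1/2}+o(1). \tag{12}
$$

*Step 4: averaging.* Take $\bar d=\sum_B|B|H_B\int_0^1f_B$. Then $F-\bar d$ and all the $u_B$ have the form

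$$
\sum_B|B|\,g_B(\vartheta-\tau v_B/2),
$$

where each $g_B$ has period one and zero mean, and $|g_B|\le C_\xi$.

Square such a sum and average over $\vartheta$. The pair $B,B'$ contributes a periodic function of $\tau(v_B-v_{B'})/2$ with zero mean. Averaging also over $\tau$, we bound the mean square by

$$
C_\xi\sum_{B,B'}|B||B'|\min\Big\{1,\frac1{\tau_0|v_B-v_{B'}|}\Big\}\le C_\xi\,\mathcal I(\tau_0)+o(1),
$$

where

$$
\mathcal I(\tau_0)=\int_0^1\!\!\int_0^1\min\Big\{1,\frac1{\tau_0|v_\infty(x)-v_\infty(x')|}\Big\}dx\,dx'.
$$

Since $v_\infty$ is strictly increasing, $\mathcal I(\tau_0)\to0$ as $\tau_0\to\infty$.

By (10) and (12), the average of $|r[\varphi]|$ over $[0,\tau_0N]$ is at most $C\xi^{1/4}+C_\xi\,\mathcal I(\tau_0)^{1/2}+o(1)$. Choose first $\xi$ small, then $\tau_0$ large, then $K$ and $N$ large. ∎

### 3.4 From the stretch to the whole macrostate

Proposition 3 holds for all initial conditions, so we may also apply it after a flow that commutes with $H$. Commuting flows were used to obtain weak limits of conserved densities in [25].

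Let $f=g'$ be smooth and compactly supported, and write $f_{nm}=f(J)_{nm}$. The conserved quantity $N\int g\,d\nu$ generates the flow

$$
\frac{dr_n}{ds}=f_{n+1,n+1}-f_{nn},\qquad \frac{dJ}{ds}=[J,L],\qquad L_{nm}=\tfrac12\,\mathrm{sgn}(m-n)f_{nm}.
$$

The Lax form follows from Hamilton's equations and $[J,f(J)]=0$, exactly as for polynomial $f$ [16]. It gives $df_{nn}/ds=-\sum_m\mathrm{sgn}(m-n)f_{nm}^2$.

Let $Y(\zeta,t)$ be the value of $r[\varphi]$ after $X(t)$ has followed this flow for a time $s=\zeta N$. Put $\phi_n=N[\varphi(n/N)-\varphi((n-1)/N)]$. Then

$$
\partial_\zeta Y=-\frac1N\sum_{n=1}^N\phi_nf_{nn},\qquad
|\partial_\zeta^2Y|\le\frac12\sum_{n=1}^N\sum_{m\in\mathbb Z}|\phi_m-\phi_n|f_{nm}^2\le\frac CN\sum_{n,m}|m-n|f_{nm}^2 .
$$

We have $\sum_{n,m}f_{nm}^2=N\int f^2d\nu\le CN$. Also, $\sum_{n,m}(m-n)^2f_{nm}^2$ is the squared Hilbert–Schmidt norm, per period, of the commutator of $f(J)$ with the position operator. Writing $f$ as a Fourier integral and using Duhamel's formula bounds it by $C\sum a_n^2\le CN$. The Cauchy–Schwarz inequality now gives $|\partial_\zeta^2Y|\le C$, whence

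$$
|\partial_\zeta Y(0,t)|\le\frac{|Y(\zeta,t)|+|Y(0,t)|}\zeta+C\zeta .
$$

The flows commute, so Proposition 3 applies to both terms in the numerator. Average over $t$, pass to the limit and let $\zeta\to0$. We obtain, uniformly in the initial condition,

$$
\frac1T\int_0^T\Big|\frac1N\sum_{n=1}^N\varphi'(n/N)f(J(t))_{nn}\Big|\,dt\to0. \tag{13}
$$

*Proof of Theorem 1.* Take any sequence of initial conditions with $N\to\infty$ and $T/N\to\infty$, and draw $t$ uniformly from $[0,T]$. It suffices to show that $D/N\to0$ in probability. The errors $o(N)$ below are meant in this sense.

Fix $\eta>0$. There is a finite family of smooth functions $\varphi$ such that, for every arc, one of them lies between $0$ and the indicator of the arc and differs from it on at most $\eta N$ bonds. By Proposition 3 and (9), the sum of $r_n$ over every arc is at least $-N\sqrt{2\varepsilon\eta}-o(N)$. The complementary arc gives the corresponding upper bound. As $\eta$ is arbitrary, $\max|q_n-q_m|=o(N)$.

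Every smooth periodic function is a constant plus a derivative. Hence (13) and the same approximation give

$$
\sum_{n\in\Lambda}f(J)_{nn}=|\Lambda|\int f\,d\nu+o(N)
$$

uniformly in $\Lambda$. Cutting the two bonds at the ends of $\Lambda$ changes $J$ by $O(\sqrt N)$ in trace norm. By Duhamel's formula the same holds for $f(J)$, so the left-hand side can be replaced by $\mathrm{Tr}f(J_\Lambda)$.

Finally, (2) and (6) show that large eigenvalues make a uniformly small contribution, and that the functions $k$ are equicontinuous. Finitely many test functions $f$ therefore determine $n_\Lambda(\lambda)-|\Lambda|k(\lambda)$, for all $\lambda$, up to an error $\eta N$. ∎

## 4. An Ehrenfest urn inside each torus

For infinite times there is a simpler mechanism. The signs $\sigma_j$ behave like the balls of the Ehrenfest model at equilibrium.

By (b), the Jacobian of the Abel map shows that the uniform measure on a torus is proportional to

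$$
\prod_{i<j}|\mu_i-\mu_j|\ \prod_j\frac{d\mu_j}{\sqrt{\Pi(\mu_j)}}
$$

for each choice of signs. So, at any fixed site $n$, *the signs are independent fair coins, independent of the $\mu_j(n)$*. Define

$$
Z_n[f]=\sum_{j=1}^{N-1}\sigma_j(n)f(\mu_j(n)).
$$

The macroscopic observables can be expressed through these sums.

**Lemma 4.** *Let $m<n$ and $\Lambda=\{m+1,\dots,n-1\}$. Put $c_\lambda(\mu)=\rho_\mu((\lambda,\infty))-\mathbf 1_{\mu>\lambda}$. Almost everywhere on the torus,*

$$
q_n-q_m=Z_n[\gamma]-Z_m[\gamma], \tag{14}
$$

$$
p_m+p_{m+1}=Z_m[w]-Z_{m+1}[w], \tag{15}
$$

$$
\big|n_\Lambda(\lambda)-|\Lambda|k(\lambda)\big|\le1+\tfrac12\big|Z_m[c_\lambda]-Z_n[c_\lambda]\big|. \tag{16}
$$

*Proof.* We use a factorization of a kind familiar in finite-gap theory [26]. The Green function of the complement of $S$ with pole at $\mu$ is

$$
G(z,\mu)=\gamma(\mu)-\log|z-\mu|+\int\log|z-s|\,d\rho_\mu(s).
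$$

Assume that no Dirichlet eigenvalue is a band edge, and let $R=\psi_n^+\psi_m^-/(\psi_m^+\psi_n^-)$. It has modulus one on $S$ and a zero of order $2(n-m)$ at infinity. Its other zeros and poles are given by (b). By the maximum principle,

$$
\log|R(z)|=-2(n-m)\gamma(z)+Z_m[G(z,\cdot)]-Z_n[G(z,\cdot)]. \tag{17}
$$

For large real $z$ we have $\gamma(z)=\log z+O(z^{-2})$ and $G(z,\mu)=\gamma(\mu)+w(\mu)/z+O(z^{-2})$. The recurrence $J\psi=z\psi$ gives

$$
R=\prod_{i=m}^{n-1}\frac{a_i^2}{z^2}\Big(1+\frac{p_i+p_{i+1}}z+O(z^{-2})\Big).
$$

The terms of order $1$ and $1/z$ in (17) yield (14) and (15).

Next, let $J_{>m}$ and $J_{<n}$ be the half-line restrictions, and put $g_1=(z-J_{>m})^{-1}_{nn}$ and $g_2=(z-J_{<n})^{-1}_{mm}$. The solution with values $0,1$ at the sites $m,m+1$ takes the value $\det(z-J_\Lambda)/(a_{m+1}\cdots a_{n-1})$ at $n$. Hence

$$
g_1=\frac{\det(z-J_\Lambda)}{a_m\cdots a_{n-1}}\,\frac{\psi_n^+}{\psi_m^+},
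$$

and symmetrically for $g_2$. It follows that

$$
R=\frac{(a_m\cdots a_{n-1})^2\,g_1g_2}{\det(z-J_\Lambda)^2}.
$$

Take harmonic conjugates in (17), normalized to vanish for large positive $z$. In the upper half-plane $\arg g_1$ and $\arg g_2$ lie in $(-\pi,0)$. Letting $z\to\lambda+i0$ and dividing by $2\pi$, we get

$$
n_\Lambda(\lambda)-|\Lambda|k(\lambda)=b-(1-k(\lambda))+\tfrac12\big(Z_m[c_\lambda]-Z_n[c_\lambda]\big)
$$

with $b\in[0,1]$. This proves (16) for all but finitely many $\lambda$, and right-continuity gives the rest. ∎

*Proof of Theorem 2.* By (6), $\gamma(\mu)^2\le(\mu^2+M)/e^2$. With (2) this gives $\sum_j\gamma(\mu_j)^2\le NM/3$. Also $|c_\lambda|\le1$.

Fix a point $\lambda_j$ in each gap and consider the $N^2$ events

$$
|Z_n[\gamma]|>s/2,\qquad |Z_n[c_{\lambda_j}]|>s .
$$

Apply Hoeffding's inequality conditionally on the $\mu_j(n)$. Each event has probability at most $2e^{-s^2/(3MN)}$.

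If none of them occurs, then $D\le s+2$. This follows from (14) and (16), because $n_\Lambda$ is monotone and $|\Lambda|k$ increases by at most one across each band. Since $3M=6(1+\varepsilon)$, the stated bound holds for the uniform measure on every torus with open gaps.

It remains to exclude resonances. In the space of actions, let $l\ne0$ be an integer vector. Where $l\cdot\nabla H=0$, the vector $l$ is tangent to the level set of $H$. By (d), the derivative of $l\cdot\nabla H$ along $l$ is positive. Resonant tori thus form a null set on each energy surface. The flow is ergodic on every other torus, and Birkhoff's theorem completes the proof. ∎

## 5. The FPUT problem: a sharp threshold

Theorem 3 follows from Lemma 4 and a better estimate of $\gamma$ at low energy. Its hypotheses give $\|J\|\le5$ and $\varepsilon\le2$, so all constants in this section are absolute.

**Lemma 5.** *If $N^{-4}\le\varepsilon\le2$, then $\sum_j\gamma(\mu_j)^2\le CN\varepsilon^{3/4}$.*

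*Proof.* Let $J_0$ and $\gamma_0$ refer to the chain at rest. Put

$$
\eta=\sqrt\varepsilon,\qquad z=\lambda+i\eta,\qquad W=J-J_0,\qquad g=(J_0-z)^{-1},\qquad \Delta=\big||\lambda|-2\big|.
$$

Apply the inequality $\log|\det(1+Y)|\le\mathrm{Re\,Tr}\,Y+\frac12\mathrm{Tr}\,Y^*Y$ to the Floquet matrices of $Wg$. With $\mathrm{tr}$ the trace per site, it gives

$$
\gamma(z)-\gamma_0(z)\le\mathrm{Re\,tr}(Wg)+\tfrac12\mathrm{tr}(W^2gg^*).
$$

The mean of $p_n$ over a period is zero. The means of $a_n-1$, $(a_n-1)^2$ and $p_n^2$ are $O(\varepsilon)$, because $\sum\log a_n=0$ and $V(r_n)=(a_n-1)^2+2(a_n-1-\log a_n)$.

The operator $g$ is translation invariant, with entries at most $|z^2-4|^{-1/2}\le(\Delta+\eta)^{-1/2}$ in modulus. The entries of $gg^*$ obey the same bound divided by $\eta$. Finally, $|\nabla\gamma_0|=|z^2-4|^{-1/2}$ at every $z\notin[-2,2]$. Combining these facts,

$$
\gamma(\lambda)\le\gamma(\lambda+i\eta)\le\gamma_0(\lambda)+\frac{C\eta}{\sqrt{\Delta+\eta}}. \tag{18}
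$$

Since $\gamma_0(\lambda)^2\le(|\lambda|-2)_+$, we obtain

$$
\gamma(\lambda)^2\le C\big(F_1(\lambda)+F_2(\lambda)\big),\qquad F_1=\frac{\eta^2}{(2-|\lambda|)_++\eta},\qquad F_2=(|\lambda|-2)_+ .
$$

To integrate $F_1$ and $F_2$ we need two bounds on $\nu$. The first comes from

$$
\gamma(\lambda+i\eta)-\gamma(\lambda)=\frac12\int\log\Big(1+\frac{\eta^2}{(\lambda-s)^2}\Big)d\nu(s).
$$

With (18), it gives

$$
\nu([\lambda-\eta,\lambda+\eta])\le\frac{C\eta}{\sqrt{\Delta+\eta}}\qquad\text{for }|\lambda|\le2. \tag{19}
$$

The second is a sum rule of Killip–Simon type [27]. The semicircle law on $[-2,2]$ has logarithmic potential

$$
\frac{s^2}4-\frac12-\frac12\int_2^{\max(2,|s|)}\sqrt{t^2-4}\,dt .
$$

Its integral against $\nu$ is the semicircle average of $\gamma$, which is nonnegative. As $M=2+2\varepsilon$,

$$
\int(|\lambda|-2)_+^{3/2}\,d\nu\le\tfrac34\,\varepsilon. \tag{20}
$$

Cover $[-2,2]$ by intervals of length $\eta$. By (19), the $i$-th interval from an edge contributes at most $C\eta^{3/2}i^{-3/2}$ to $\int F_1\,d\nu$. Outside $[-2,2]$, use (19) where $\Delta\le\eta$ and (20) where $\Delta>\eta$. Altogether $\int(F_1+F_2)\,d\nu\le C\eta^{3/2}$.

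The sum of $F_2(\mu_j)$ is bounded by (2). The $\mu_j$ alternate with the bands and $F_1$ has total variation at most $2\eta$, so $\sum_jF_1(\mu_j)\le N\int F_1\,d\nu+2\eta$. The hypothesis $\varepsilon N^4\ge1$ says that $\eta\le N\eta^{3/2}$, and the lemma follows. ∎

*Proof of Theorem 3.* On the circle $|z|=10$ we have $|w|\le15$ and $\gamma\ge\log5$. Both functions vanish on $S$, so $|w|\le10\gamma$ inside the circle by the maximum principle.

Since the signs are independent, Lemma 5 bounds the torus averages of $Z_n[\gamma]^2$ and $Z_n[w]^2$ by $CN\varepsilon^{3/4}$. As in Section 4, these equal the time averages for almost every initial condition.

By (14), $\hat q_l=\hat Z_l[\gamma]$ for $l\ne0$. Parseval's identity and $\omega_l\le2\pi l/N$ give

$$
\sum_{1\le l\le N/2}l^{-2}\,\omega_l^2\,\overline{|\hat q_l|^2}\le C\varepsilon^{3/4}.
$$

By (15), $|\hat p_l|=\tan(\pi l/N)\,|\hat Z_l[w]|$ for $1\le l\le N/4$. This gives the same bound for the kinetic terms in that range. The remaining kinetic terms contribute at most $16N^{-2}\sum p_n^2\le32\varepsilon/N$. ∎

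## 6. Some remarks on the scope of the results

**The time-scale is optimal.** The equations of motion give $|dr[\varphi]/dt|\le C/N$. A macroscopic deformation therefore survives for a time of order $N$. The proof of Theorem 1 uses compactness, however, and gives no explicit value for $\tau_*$.

**The FPUT exponent is optimal.** For small $\varepsilon N^4$ and initial data at or near the first mode, the mode energies decay exponentially in $l$ at all times [13]. For large $\varepsilon N^4$, Theorem 3 shows that any fixed set of low modes keeps only a small fraction of the energy. The bound $\overline{E_1}\le C\varepsilon^{3/4}$ agrees with the heuristic picture of a packet of $N\varepsilon^{1/4}$ modes [28]. We have not proved that the packet has this width.

**Nonlinearity is needed.** The analogue of Theorem 1 fails for the harmonic chain, where a long travelling wave keeps its shape. It also fails for an ideal gas whose particles all have the same velocity. In the Toda chain Lemma 1 excludes such states. The last bound in (6) plays the part that the exclusion principle plays for free fermions.

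**Not every sum function can be included.** The distribution $\nu$ is conserved, so the homogeneous state need not be locally a Gibbs state. For example, $\sum_n(J^3)_{nn}$ is a sum of local terms and never relaxes.

**The energy profile needs a condition such as the bound on $M_4$ in (3).** The norm $\|J\|$ is conserved. If it is of order $\sqrt N$, then at every time some site or bond carries a finite fraction of the energy. No such condition is needed for length, momentum or occupation numbers.

## 7. Conclusions

Khinchin's theorem shows that the initial conditions which fail to relax are rare. For the hydrodynamic description of the Toda chain we have shown that there are none, and that relaxation takes place on the ballistic time-scale. Relaxation from every initial state is therefore possible in classical mechanics, and without chaos. In this model it comes from the large number of degrees of freedom, together with the fact that no finite fraction of the quasi-particles can share one velocity. The proofs rely on integrability, and they leave open the corresponding questions for the FPUT chain and for interacting quantum systems.

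## References

1. M. Baldovin, G. Gradenigo, A. Vulpiani, N. Zanghì, *On the foundations of statistical mechanics*, arXiv:2411.08709.
2. A. I. Khinchin, *Mathematical Foundations of Statistical Mechanics*, Dover (1949).
3. P. Mazur, J. van der Linden, J. Math. Phys. 4, 271 (1963).
4. S. De Bièvre, P. E. Parris, J. Stat. Phys. 168, 772 (2017).
5. M. Cattaneo, M. Baldovin, D. Lucente, P. Muratore-Ginanneschi, A. Vulpiani, arXiv:2409.06489.
6. H. Tasaki, Phys. Rev. E 111, L062103 (2025).
7. T. Hara, T. Koike, Phys. Rev. Lett. 137, 030406 (2026).
8. N. Shiraishi, arXiv:2612.33816.
9. M. Baldovin, A. Vulpiani, G. Gradenigo, J. Stat. Phys. 183, 41 (2021).
10. D. Lucente, M. Baldovin, G. Gradenigo, A. Vulpiani, arXiv:2609.20433.
11. M. Giachello, C. Vianello, G. Gradenigo, arXiv:2611.09287.
12. A. Aggarwal, M. Nicoletti, *Hydrodynamic limit of the Toda lattice*, arXiv:2611.23805.
13. D. Bambusi, A. Maspero, arXiv:1407.4315.
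14. P. van Moerbeke, Invent. Math. 37, 45 (1976).
15. E. Date, S. Tanaka, Prog. Theor. Phys. 55, 457 (1976).
16. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, AMS (2000), Chapters 7–9, 12 and 13.
17. A. Henrici, T. Kappeler, *Nekhoroshev theorem for the periodic Toda lattice*, arXiv:0812.4912, Theorems 1.1 and 1.2.
18. W. Craig, B. Simon, Commun. Math. Phys. 90, 207 (1983).
19. G. A. El, Phys. Lett. A 311, 374 (2003).
20. B. Doyon, T. Yoshimura, J.-S. Caux, arXiv:1704.05482.
21. P. D. Lax, C. D. Levermore, Comm. Pure Appl. Math. 36, 253 (1983).
22. S. Venakides, Trans. Amer. Math. Soc. 301, 189 (1987); Comm. Pure Appl. Math. 42, 711 (1989).
23. P. Deift, K. T.-R. McLaughlin, *A Continuum Limit of the Toda Lattice*, Mem. Amer. Math. Soc. 131 (1998).
24. W. Banaszczyk, Math. Ann. 296, 625 (1993).
25. S. Jin, C. D. Levermore, D. W. McLaughlin, Comm. Pure Appl. Math. 52, 613 (1999).
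26. M. Sodin, P. Yuditskii, J. Geom. Anal. 7, 387 (1997).
27. R. Killip, B. Simon, Ann. of Math. 158, 253 (2003).
28. D. L. Shepelyansky, Nonlinearity 10, 1331 (1997).
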